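\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{The classification of $\PP^2$-bundles over surfaces that flip to a smooth Fano fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
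We classify the rank three vector bundles $\EE$ on smooth complex projective surfaces such that $\PP(\EE)$ is not Fano, but is isomorphic in codimension one to a smooth Fano 4-fold. There are exactly $19$ families. For each of them we give an explicit presentation, locate the flipping curves, and compute the invariants of the Fano 4-fold. Its Picard number is at most $7$, and exactly one family attains this bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Fano manifolds with a projective bundle structure over a surface have been studied by Szurek and Wi\'sniewski in dimension three \cite{SW90}, and Fano 4-folds with a scroll structure by Langer \cite{Lan98}. In dimension four, however, a fibration may appear only after a sequence of flips. Such rational fibrations are central in Casagrande's work on the Picard number of Fano 4-folds \cite{Cas13,Cas20,Cas25}. For $\PP^1$-bundles they are analysed by Casagrande and Secci \cite{CS24} and, when the base is $\PP^3$, by Pastorino \cite{Pas26}.

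Here we determine all $\PP^2$-bundles that become smooth Fano 4-folds after flips, with no assumption on the base surface or on the stability of the bundle. There are $19$ families (Theorem \ref{main}): five over $\PP^2$, five over $\PP^1\times\PP^1$, five over $\FF_1$, and one over the del Pezzo surfaces of each degree $7,6,5,4$. The last of these gives a Fano 4-fold $X$ with
\[
\rho_X=7,\qquad K_X^4=97,\qquad h^0(-K_X)=25,\qquad b_4(X)=24 .
\]
Some of the 4-folds are known in other forms; for instance, the toric ones belong to the classification of toric Fano 4-folds. Our contribution is the complete list. We do not treat fibrations with degenerate fibers.

The proof has two parts. Casagrande's description of small modifications of Fano 4-folds restricts the splitting of $\EE$ on rational curves; for rank two bundles this is used in \cite{CS24} and \cite[\S3]{Pas26}. In rank three it leaves finitely many possibilities for $c_1(\EE)$ modulo $3$. To determine $c_2(\EE)$ we either compute the class of a divisor swept out by curves of anticanonical degree one, or exhibit an unobstructed curve of degree zero and use the irreducibility theorems of \cite{HL93,Wal98}. For existence we write $-K$ as a sum of two divisors that are nef after the flip, as in \cite[\S4.2]{Pas26}. We show that a single base scheme computation yields both this nefness and the normal bundles of the flipping curves.

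\paragraph{Notation and Conventions.}
All varieties are complex. An SQM is a birational map between normal $\mathbb{Q}$-factorial projective varieties which is an isomorphism in codimension one.

Throughout, $S$ is a smooth projective surface, $\EE$ is a vector bundle of rank three on $S$ with Chern classes $c_1,c_2$, and $\pi\colon Z=\PP(\EE)\to S$ is the bundle of rank one quotients, with tautological class $\xi$. We omit $\pi^*$ from the notation for divisors. Thus
\[
-K_Z=3\xi-K_S-c_1 .
\]
The \emph{degree} of a curve in a 4-fold means its anticanonical degree.

We write $h$ for the class of a line in $\PP^2$ and for its pull-back to a blow-up, whose exceptional curves are $e_1,\dots,e_k$. On $\FF_1$ we put $e=e_1$ and $f=h-e$. The rulings of $\PP^1\times\PP^1$ are $a$ and $b$. A \emph{conic class} is the class of a fiber of a morphism $S\to\PP^1$ with general fiber $\PP^1$.

\section{The main theorem}

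We study the following condition.
\begin{itemize}
\item[$(\star)$] $Z=\PP(\EE)$ is not Fano, and there is an SQM $Z\dashrightarrow X$ with $X$ a smooth Fano 4-fold.
\end{itemize}

\begin{definition}
Let $F=h$ if $S=\PP^2$, and otherwise let $F$ be a fixed conic class. A torsion free sheaf $\mathcal G$ on $S$ is \emph{prioritary} if $\Ext^2(\mathcal G,\mathcal G(-F))=0$, that is, if $\Hom(\mathcal G,\mathcal G(K_S+F))=0$.
\end{definition}

The stack of prioritary sheaves with fixed rank $\ge2$ and fixed Chern classes is smooth and irreducible when non-empty; see \cite{HL93} for $\PP^2$ and \cite{Wal98} for birationally ruled surfaces. A sheaf is prioritary if its restriction to a general curve in $|F|$ is a sum of line bundles whose degrees differ by at most one, because $(K_S+F)\cdot F=-2$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] Assume $(\star)$. Then $S$ is a del Pezzo surface, $\EE$ is prioritary, and, up to twisting $\EE$ and exchanging $a$ and $b$, the triple $(S,c_1,c_2)$ is one of the $19$ in Table \ref{table}.
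\item[(b)] For every triple in Table \ref{table}, the bundles satisfying $(\star)$ form a non-empty open substack of the irreducible stack of prioritary sheaves. The SQM flips $N$ disjoint curves, and $X$ has the invariants shown in the table.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Type & $S$ & $c_1$ & $c_2$ & $N$ & $K_X^4$ & $h^0(-K_X)$\\
\hline
I$_k$, $2\le k\le5$ & $\PP^2$ & $h$ & $k$ & $\binom k2$ & $352,273,195,118$ & $105-15k$\\
II & $\PP^2$ & $2h$ & $5$ & $1$ & $190$ & $45$\\
\hline
III & $\PP^1\times\PP^1$ & $a$ & $1$ & $1$ & $352$ & $75$\\
IV & $\PP^1\times\PP^1$ & $a+b$ & $3$ & $1$ & $244$ & $55$\\
V$_k$, $1\le k\le3$ & $\PP^1\times\PP^1$ & $0$ & $k$ & $2k$ & $353,274,195$ & $90-15k$\\
\hline
VI & $\FF_1$ & $h$ & $2$ & $1$ & $298$ & $65$\\
VII$_k$, $0\le k\le2$ & $\FF_1$ & $-f$ & $k$ & $k+1$ & $433,353,273$ & $90-15k$\\
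\hline
VIII$_k$, $1\le k\le5$ & $\mathrm{Bl}_k\PP^2$ & $\sum e_i$ & $0$ & $1,3,6,10,16$ & $406,327,249,172,97$ & $100-15k$\\
\hline
\end{tabular}
\caption{The $19$ families. In the last row $S$ is any del Pezzo surface obtained by blowing up $k$ points. In all cases $\rho_X=\rho_S+1$ and $b_4(X)=\rho_S+2+N$.}\label{table}
\end{table}

\begin{corollary}\label{cor}
Under $(\star)$ we have $\rho_X\le7$, with equality only for type $\mathrm{VIII}_5$. For a general bundle of type $\mathrm{I}_3$, the 4-fold $X$ has Picard number two and both of its elementary contractions are small.
\end{corollary}

Section \ref{nec} proves part (a) of the theorem, and Section \ref{ex} proves part (b) and the corollary.

\section{Necessary conditions on $S$ and $\EE$}\label{nec}

An \emph{exceptional line} in a smooth 4-fold is a smooth rational curve with normal bundle $\OO(-1)^{3}$. It has degree $-1$.

\begin{lemma}[{\cite[Remark 3.6]{Cas13}}]\label{sqm}
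Assume $(\star)$. There are disjoint exceptional lines $\ell_1,\dots,\ell_N\subset Z$, with $N\ge1$, and disjoint planes $\Pi_1,\dots,\Pi_N\subset X$ with normal bundle $\OO(-1)^2$, such that the blow-up $\sigma\colon\hat Z\to Z$ of the lines is also the blow-up $\sigma^+\colon \hat Z\to X$ of the planes. Every other integral curve in $Z$ has positive degree, and a curve of degree one is disjoint from all the $\ell_i$.
\end{lemma}

Let $\Theta_i\simeq\PP^1\times\PP^2$ be the exceptional divisors. If $M^+$ is the transform in $X$ of a divisor $M$ on $Z$, then
\begin{equation}\label{transform}
(\sigma^+)^*M^+=\sigma^*M+\sum(M\cdot\ell_i)\Theta_i,\qquad M^+|_{\Pi_i}=\OO(-M\cdot\ell_i).
\end{equation}

\subsection{Splitting types and deformations}

Let $C\subset S$ be a smooth rational curve, and put $\delta=-K_S\cdot C$. Let $\EE|_C$ have splitting type $(a_1,a_2,a_3)$ with $a_1\le a_2\le a_3$, and put $g=(a_2-a_1)+(a_3-a_1)$. A quotient $\EE|_C\to\OO(a_1)$ defines a \emph{minimal section} over $C$, of degree $\delta-g$. Modulo $3$ this degree is
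\[
m(C):=(-K_S-c_1)\cdot C\in\mathbb{Z}/3 ,
\]
which is linear in $C$ and unchanged by twisting $\EE$.

\begin{lemma}\label{split}
Assume $(\star)$. Then $S$ is a del Pezzo surface and $\EE|_C$ is, up to twist, as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $m(C)=0$ & $m(C)=1$ & $m(C)=-1$\\
\hline
$\delta=1$ & impossible & $(0,0,0)$ & $(0,1,1)^\dagger$\\
$\delta=2$ & impossible & $(0,0,1)$ & $(0,0,0)$, $(0,1,2)^\dagger$\\
$\delta=3$ & $(0,0,0)$ & $(0,1,1)$, $(0,0,2)$ & $(0,0,1)$, $(0,2,2)^\dagger$, $(0,1,3)^\dagger$\\
\hline
\end{tabular}
\end{center}
In the cases marked $\dagger$ the minimal section is an exceptional line, so these cases occur for finitely many $C$.
\end{lemma}

\begin{proof}
If $\delta-g\le0$, then by Lemma \ref{sqm} a minimal section is an exceptional line. Thus $g=\delta+1$, and $a_1<a_2$ because the section does not move. In particular $g\ge2$. It follows that $\delta\ge1$ in all cases, and the table lists the remaining possibilities for $\delta\le 3$.

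The property of being of Fano type passes to SQMs and to images under contractions \cite[Lemma 2.8]{PS09}. Hence $S$ is a smooth surface of Fano type, and its cone of curves is generated by finitely many smooth rational curves. Since $\delta\ge1$ on each of them, $-K_S$ is ample.
\end{proof}

In particular $\EE$ is prioritary when $S\ne\PP^2$. The case $S=\PP^2$ is checked in Proposition \ref{plane}.

\begin{lemma}\label{open}
Condition $(\star)$ is open in families of vector bundles over a smooth base, and $N$ is locally constant.
\end{lemma}

\begin{proof}
The normal bundles of the $\ell_i$ are rigid and have no cohomology. Over an \'etale neighbourhood in the base, the $\ell_i$ therefore extend to disjoint families of exceptional lines. Blow them up, and contract the exceptional divisors along their $\PP^1$-fibers, which is possible in the category of algebraic spaces \cite{Art70,FN72}. The result is a smooth proper family with special fiber $X$. Ampleness of $-K$ is an open condition in this family.
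\end{proof}

\begin{lemma}\label{exclude}
Let $\EE$ and $\EE_0$ be prioritary bundles of rank three with the same $c_1$. Then $\EE$ does not satisfy $(\star)$ in either of the following cases:
\begin{itemize}
\item[(i)] $c_2(\EE)=c_2(\EE_0)$ and $\PP(\EE_0)$ is Fano;
\item[(ii)] $c_2(\EE)\ge c_2(\EE_0)$ and $\PP(\EE_0)$ contains a smooth rational curve $\Gamma$ of degree zero with $H^1(\NN_\Gamma)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Two non-empty open subsets of an irreducible stack meet, so (i) follows from Lemma \ref{open}. For (ii), replace $\EE_0$ by the kernel of a surjection onto the structure sheaf of $c_2(\EE)-c_2(\EE_0)$ points outside $\pi(\Gamma)$. This sheaf has the Chern classes of $\EE$, and it is prioritary because its double dual is. The curve $\Gamma$ lies over the locally free locus and is unobstructed, so it persists under deformation. Hence the projectivization of a general prioritary bundle contains a curve of degree zero. We conclude by Lemmas \ref{sqm} and \ref{open}.
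\end{proof}

We use two classical facts about rank three bundles on $\PP^2$. If such a bundle is trivial on a general line, then either it is trivial or its jumping lines form a curve in the dual plane \cite{OSS80}. If it has the same splitting type on all lines, then it is a sum of line bundles, or $T_{\PP^2}(i)\oplus\OO(j)$, or $(\mathrm{Sym}^2T_{\PP^2})(i)$ \cite{Ele78}.

\subsection{Blow-ups of the plane with $m(h)=0$}

Suppose that $\rho_S\ge3$, and choose a birational morphism $S\to\PP^2$. For $i\ne j$, the class $\lambda=h-e_i-e_j$ is a $(-1)$-curve and $e_i+\lambda$ is a conic class. By Lemma \ref{split}, the three residues $m(e_i)$, $m(\lambda)$ and $m(e_i)+m(\lambda)$ are nonzero. Therefore $m(e_i)=m(\lambda)=m(e_j)$, and $m(h)=0$. So the next proposition covers all surfaces with $\rho_S\ge3$, as well as $\PP^2$ and $\FF_1$ when $m(h)=0$.

\begin{proposition}\label{blowups}
Assume $(\star)$, that $S$ is the blow-up of $\PP^2$ at $k\ge0$ points, that $m(h)=0$, and that the $m(e_i)$ are all equal. Then $1\le k\le5$ and $\EE$ is of type $\mathrm{VIII}_k$.
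\end{proposition}

\begin{proof}
Suppose first that $k=0$ or that $m(e_i)=1$. After a twist, $\EE$ is trivial on every $e_i$ and is the pull-back of a bundle on $\PP^2$ with $c_1=0$. By Lemma \ref{split} this bundle is trivial on every line missing the blown-up points. Since $m(h-e_i)=-1$, it is also trivial on all but finitely many lines through those points. So it is trivial and $Z=S\times\PP^2$ is Fano, a contradiction.

Thus $k\ge1$ and $m(e_i)=-1$. Twist so that $c_1=\sum e_i$; then $\EE|_{e_i}=\OO(-1)\oplus\OO^2$. Let $\EE'$ be the kernel of $\EE\to\bigoplus\OO_{e_i}(-1)$. Its restriction to $e_i$ is an extension of $\OO^2$ by $\OO$, so $\EE'$ is pulled back from $\PP^2$. It is trivial on lines missing the blown-up points.

Let $C\in|h-e_i|$ be general. Then $\EE|_C=\OO^2\oplus\OO(1)$, and $\EE'|_C$ is the kernel of a linear form on the fiber at $C\cap e_i$. This form is nonzero on $\OO(1)$: otherwise a section of degree one over $C$ would meet the exceptional line over $e_i$. Hence $\EE'|_C$ is trivial. As before, $\EE'$ is trivial, and we obtain
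\begin{equation}\label{hecke}
0\to\OO_S^3\to\EE\to\bigoplus_{i=1}^k\OO_{e_i}(-1)\to0 .
\end{equation}
In particular $c_2=0$. Equivalently, there are nonzero vectors $v_1,\dots,v_k\in\mathbb{C}^3$ such that $\EE$ is obtained from $\OO_S^3$ by allowing a simple pole along $e_i$ in the direction $v_i$. The section $v_i$ of $\EE$ vanishes along $e_i$ and so defines a section $u_i$ of $\EE(-e_i)$. No two $v_i$ are proportional, since otherwise $\EE$ would have type $(0,0,2)$ on $h-e_i-e_j$. Thus $u_i$ vanishes nowhere.

Suppose that $k\ge6$. Let $G\in|\xi-e_1|$ be the prime divisor defined by $u_1$. Over a general $C\in|h-e_1|$ it is the union of the minimal sections; these have degree one, and we call their class $L$. On the $(-1)$-curve $q=2h-e_2-\dots-e_6$ the bundle has type $(1,2,2)$. The exceptional line $\ell$ over $q$ therefore satisfies
\[
G\cdot\ell=1,\qquad (h-e_1)\cdot\ell=2 .
\]
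By \eqref{transform}, $G^+$ contains the corresponding plane $\Pi\subset X$. The sections above miss all exceptional lines and cover a dense subset of $G^+$. Their limits in $X$ have degree one, so they are integral. Hence some integral curve $\Lambda\subset X$ of class $L$ meets $\Pi$.

The transform of an ample divisor of $Z$ is positive on $L$ and negative on every $\Pi_i$. So $\Lambda$ lies in no $\Pi_i$, and it has a transform $\Lambda'\subset Z$. Applying \eqref{transform} to the nef divisor $M=h-e_1$ gives
\[
0=M^+\cdot\Lambda\ \ge\ M\cdot\Lambda'+M\cdot\ell\ \ge\ 2,
\]
a contradiction.
\end{proof}

\subsection{The projective plane}

\begin{proposition}\label{plane}
Assume $(\star)$ and $S=\PP^2$. Then $\EE$ is prioritary, of type $\mathrm{I}_k$ or $\mathrm{II}$.
\end{proposition}

\begin{proof}
By Proposition \ref{blowups} we may assume that $c_1=h$ or $c_1=2h$.

\emph{The case $c_1=h$.} The general splitting type is $(0,0,1)$. Hence $\EE$ is prioritary and $\EE(-2)$ has no $H^0$ or $H^2$, so $c_2=-\chi(\EE(-2))\ge0$. The values $c_2=0,1$ are excluded by Lemma \ref{exclude}(i), applied to $\OO^2\oplus\OO(1)$ and $T_{\PP^2}(-1)\oplus\OO$.

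To exclude $c_2\ge6$, consider a general cokernel
\[
0\to\OO(-3)\oplus\OO(-2)^2\to\OO(-1)^6\to\EE_0\to0 .
\]
It is a bundle with $c_1=h$ and $c_2=6$. It is prioritary, since $\Hom(\EE_0,\EE_0(-2))\subset H^0(\EE_0(-1))^6=0$. In suitable coordinates $x$ on $\PP^2$ and $(u,v)\in\mathbb{C}^3\oplus\mathbb{C}^3$ on $\PP^5$, the variety $\PP(\EE_0)\subset\PP^2\times\PP^5$ is given by
\[
x\cdot u=x\cdot v=Q(x)\cdot u+Q'(x)\cdot v=0,
\]
where $Q,Q'$ are general triples of quadrics. If $T$ is the hyperplane class of $\PP^5$, then $-K=3T-h$.

The triple $v$ is a section of $\Omega_{\PP^2}(1)\otimes\OO(T)$. Its zero scheme $\Sigma$ is a general divisor of bidegree $(2,1)$ in the flag variety $\{x\cdot u=0\}$. We have $-K_\Sigma=T$, and $\Sigma$ is finite of degree two over the $u$-plane, because containing a fiber imposes three conditions. So $\Sigma$ is a del Pezzo surface of degree two, and its projection to the $x$-plane contracts seven curves $\varepsilon_i$. The $(-1)$-curve
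\[
\Gamma=3h-2\varepsilon_1-\varepsilon_2-\dots-\varepsilon_7
\]
has $T\cdot\Gamma=1$ and $h\cdot\Gamma=3$, so it has degree zero. Its image is not contained in a line. Thus $\Omega_{\PP^2}(1)|_\Gamma$, which has degree $-3$, has no sections and equals $\OO(-1)\oplus\OO(-2)$. Therefore $\NN_\Gamma$ is an extension of $\OO\oplus\OO(-1)$ by $\OO(-1)$, and Lemma \ref{exclude}(ii) applies.

\emph{The case $c_1=2h$.} On every line the type is $(0,1,1)$ or $(0,0,2)$. Let $p,q$ be the projections of the flag variety $\mathrm{Fl}$ to $\PP^2$ and to the dual plane, and let $\eta$ be the hyperplane class of the latter. Then $\mathcal A=q_*p^*\EE(-1)$ is a bundle of rank two, and the higher direct images vanish. The sequence
\[
0\to\EE(-2)\boxtimes\OO(-1)\to\EE(-1)\boxtimes\OO\to p^*\EE(-1)\to0
\]
gives $c(\mathcal A)=(1-\eta)^n$, where $n=-\chi(\EE(-2))=c_2-1$.

On $Z\times_{\PP^2}\mathrm{Fl}$, the composite $\mathcal A(h)\to\EE\to\OO(\xi)$ vanishes at a pair (point, line) exactly when the point lies on a minimal section over the line. The top Chern class of this section is
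\[
(\xi-h)^2+n\eta(\xi-h)+\tbinom n2\eta^2 .
\]
Push-forward to $Z$ sends $\eta$ to $1$ and $\eta^2$ to $h$. Hence the class
\[
\tfrac n2\bigl(2\xi+(n-3)h\bigr)
\]
is supported on a closed union of curves of degree one. By Lemma \ref{sqm}, it vanishes on an exceptional line $\ell$. Put $d=h\cdot\ell>0$, so that $3\xi\cdot\ell+d=-1$. We find that $n=0$ or $(3n-11)d=2$. Thus $c_2=1$ or $c_2=5$.

If every line had type $(0,0,2)$, then $\EE=\OO^2\oplus\OO(2)$ and $c_2=0$. So the general type is $(0,1,1)$ and $\EE$ is prioritary. Finally, $c_2=1$ is excluded by Lemma \ref{exclude}(i), applied to $\OO\oplus\OO(1)^2$.
\end{proof}

\subsection{The two ruled surfaces}

\begin{proposition}\label{ruled}
Assume $(\star)$. If $S=\PP^1\times\PP^1$, then $\EE$ is of type $\mathrm{III}$, $\mathrm{IV}$ or $\mathrm{V}_k$. If $S=\FF_1$ and $m(h)\ne0$, then $\EE$ is of type $\mathrm{VI}$ or $\mathrm{VII}_k$.
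\end{proposition}

\begin{proof}
The residue $m$ is nonzero on $a,b,e,f$. Up to twist and symmetry we may therefore assume that $c_1\in\{a,\,a+b,\,0\}$ on $\PP^1\times\PP^1$, and that $c_1\in\{h,-f\}$ on $\FF_1$.

Suppose that $m=1$ on the fibers of a ruling. All fibers then have type $(0,0,1)$, and the summands $\OO(1)$ form a line subbundle $\OO(M)\subset\EE$ whose quotient is pulled back from $\PP^1$. So $c_2=M\cdot(c_1-M)$. The divisor $\PP(\EE/\OO(M))$ is a union of curves of degree one, hence
\begin{equation}\label{orth}
\xi\cdot\ell=M\cdot\ell\qquad\text{for every exceptional line }\ell .
\end{equation}

\emph{The case $c_1=a$.} The ruling $|b|$ gives $M=a-c_2b$. If $\EE$ were trivial on every curve in $|a|$, it would be $\OO^2\oplus\OO(a)$ and $Z$ would be Fano. So there is an exceptional line over a curve in $|a|$. Since $-K_Z=3\xi+a+2b$, equation \eqref{orth} gives $-1=-3c_2+2$. Thus $c_2=1$.

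\emph{The case $c_1=a+b$.} Put $n=c_2-1$. The two rulings give $M=a-nb$ and $M'=b-na$. Let $\ell$ be an exceptional line, and put $x=a\cdot\ell$ and $y=b\cdot\ell$. Then
\[
x-ny=y-nx,\qquad -1=3(x-ny)+x+y .
\]
The second equation excludes $n=-1$. So $x=y$ and $(3n-5)x=1$, which gives $c_2=3$.

\emph{The case $c_1=h$.} Here $M=h-c_2f$ and $-K_Z=3\xi+h+f$. The bundle $\EE$ is pulled back from $\PP^2$, and it has type $(0,0,1)$ on all lines through the blown-up point. If it had this type on all lines, it would be $\OO^2\oplus\OO(1)$ or $T_{\PP^2}(-1)\oplus\OO$, and $Z$ would be Fano. So there is an exceptional line over a smooth curve in $|h|$. Now \eqref{orth} gives $-1=3(1-c_2)+2$, so $c_2=2$.

\emph{The case $c_1=0$.} Restriction to the curves in $|a|$ shows that $\EE(-b)$ has no $H^0$ or $H^2$. So $c_2=-\chi(\EE(-b))\ge0$, and $c_2=0$ is excluded by Lemma \ref{exclude}(i) with $\EE_0=\OO^3$. Let $W$ be a set of four general points. Since $H^2(\OO(-3a))=0$, there is a locally free extension
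\[
0\to\OO^2\to\EE_0(a)\to\mathcal I_W(3a)\to0 .
\]
The bundle $\EE_0$ has $c_1=0$ and $c_2=4$, and it is trivial on a general curve in $|a|$. The two given sections of $R=\xi+a$ cut out $\Sigma=\mathrm{Bl}_WS$, and $R|_\Sigma=3a-\sum\varepsilon_i$, where the $\varepsilon_i$ are the exceptional curves. Take a smooth curve $\Gamma\in|2a+b-\sum\varepsilon_i|$. Then $\Gamma^2=0$ in $\Sigma$ and $R\cdot\Gamma=-1$, so $\NN_\Gamma=\OO\oplus\OO(-1)^2$. In particular $\Gamma$ has degree zero. By Lemma \ref{exclude}(ii), $c_2\le3$.

\emph{The case $c_1=-f$.} In the same way $c_2=-\chi(\EE(-h))\ge0$. Take three general points $W$ and a locally free extension
\[
0\to\OO^2\to\EE_0(f)\to\mathcal I_W(2f)\to0 .
\]
Then $\EE_0$ is prioritary with $c_2=3$. A smooth curve $\Gamma\in|h+f-\sum\varepsilon_i|$ on $\mathrm{Bl}_WS\subset\PP(\EE_0)$ has $\Gamma^2=0$ and $(\xi+f)\cdot\Gamma=-1$. Again $\NN_\Gamma=\OO\oplus\OO(-1)^2$, and so $c_2\le2$.
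\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Combine Lemma \ref{split} with Propositions \ref{blowups}, \ref{plane} and \ref{ruled}.
\end{proof}

\section{The existence of the nineteen families}\label{ex}

\subsection{A criterion for flipping to a Fano 4-fold}

\begin{proposition}\label{criterion}
Let $Z$ be a smooth projective 4-fold with $-K_Z=T+D$. Assume that:
\begin{itemize}
\item[(1)] $T$ is globally generated;
\item[(2)] the base scheme of some linear system in $|D|$ is a disjoint union of $N\ge1$ smooth rational curves $\ell_i$, with $T\cdot\ell_i=0$ and $D\cdot\ell_i=-1$;
\item[(3)] every curve $C$ with $T\cdot C=0$ has $D\cdot C<0$.
\end{itemize}
Then the $\ell_i$ are exceptional lines, and flipping them gives a smooth Fano 4-fold.
\end{proposition}

\begin{proof}
Since $-K_Z\cdot\ell_i=-1$, the bundle $\NN_{\ell_i}^*\otimes\OO(D)$ has degree zero. It is globally generated by (2), hence trivial. So $\NN_{\ell_i}=\OO(-1)^3$.

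Let $\sigma\colon\hat Z\to Z$ be the blow-up of the $\ell_i$. Each component of its exceptional divisor $\Theta$ is $\PP^1\times\PP^2$, with normal bundle $\OO(-1,-1)$. By \cite{FN72}, contracting the $\PP^1$-fibers gives a smooth blow-down $\sigma^+\colon\hat Z\to X$ to a compact complex manifold. The divisor $\hat D=\sigma^*D-\Theta$ is globally generated by (2), and
\[
(\sigma^+)^*(-K_X)=\sigma^*T+\hat D .
\]
So $-K_X$ is globally generated. Let $C\subset\hat Z$ be an integral curve on which both summands vanish. If $C\not\subset\Theta$, then $D\cdot\sigma(C)<0$ by (3), although $\sigma(C)$ is not in the base locus. Thus $C\subset\Theta$. Since $\hat D$ restricts to $\OO(0,1)$ on each component of $\Theta$, the curve $C$ is a fiber of $\sigma^+$. Hence $|-K_X|$ defines a finite morphism, and $X$ is projective and Fano.
\end{proof}

In every application below, $T$ is positive on the fibers of $\pi$, and either $2T-D$ or $T-2D$ is the pull-back of an ample divisor on $S$. This implies (3), so only (1) and (2) need to be checked.

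\subsection{Types I--VII}

Let $\EE$ be the cokernel of a general map $\mathcal A\to\mathcal B$ from the following list.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Type & $\mathcal A$ & $\mathcal B$ & $T$ & $D$\\
\hline
I$_k$ & $\OO(-2)^{k-1}$ & $\OO(-1)^{2k-3}\oplus\OO^{5-k}$ & $\xi+h$ & $2\xi+h$\\
II & $\OO(-2)^2$ & $\OO(-1)^2\oplus\OO^3$ & $2\xi+h$ & $\xi$\\
III & $\OO(-b)$ & $\OO(a-b)\oplus\OO^3$ & $2\xi+a+2b$ & $\xi$\\
IV & $\OO(-a-b)^2$ & $\OO(-a)\oplus\OO(-b)\oplus\OO^3$ & $2\xi+a+b$ & $\xi$\\
V$_k$ & $\OO(-a-b)^k$ & $\OO(-a)^k\oplus\OO(-b)^k\oplus\OO^{3-k}$ & $\xi+a+b$ & $2\xi+a+b$\\
VI & $\OO(-2f)$ & $\OO(h-2f)\oplus\OO^3$ & $2\xi+h+f$ & $\xi$\\
VII$_k$ & $\OO(-h-f)^k$ & $\OO(-h)^k\oplus\OO(-f)^{k+1}\oplus\OO^{2-k}$ & $\xi+h+f$ & $2\xi+h+f$\\
\hline
\end{tabular}
\end{center}
In each row $\mathcal A^*\otimes\mathcal B$ is globally generated and the expected codimension of the degeneracy locus is four. So $\EE$ is a vector bundle. It has the Chern classes of Table \ref{table}, and $-K_Z=T+D$.

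A summand $\OO(-M)$ of $\mathcal B$ gives a fiber coordinate on $\PP(\mathcal B)$, of class $\xi+M$. We denote by $z$ the coordinates of the trivial summands, and by $u$ and $u'$ those of the first and second groups of nontrivial summands. The subvariety $Z\subset\PP(\mathcal B)$ is defined by $\operatorname{rk}\mathcal A$ equations, linear in these coordinates.

\paragraph{Types I$_k$, V$_k$ and VII$_k$.}
In these rows $T$ is globally generated on $\PP(\mathcal B)$, which gives (1). Moreover $D=\xi+T$. The products of the $z_j$ with the sections of $T$ are thus sections of $D$, and they generate the ideal $(z)$. In each case we add further sections to these.

\emph{Type I$_k$.} Let $x$ be the vector of coordinates on $\PP^2$. The equations of $Z$ can be written as $\mathbf Mx=0$, where $\mathbf M$ is a $(k-1)\times3$ matrix of sections of $T$. Modulo $(z)$, it is a general matrix $M(u)$ of linear forms in $u$. On $Z$ the rows of $\mathbf M$ are orthogonal to $x$. Hence the cross product of rows $i$ and $j$ equals $s_{ij}x$, for a section $s_{ij}$ of $2T-h=D$. The $s_{ij}$ generate the ideal of $2\times2$ minors. After adding them, the base scheme is
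\[
\{z=0,\ \operatorname{rk}M(u)\le1,\ M(u)x=0\}\subset\PP^2\times\PP^{2k-4}.
\]
The Segre variety $\PP^{k-2}\times\PP^2\subset\PP^{3k-4}$ has codimension $2k-4$ and degree $\binom k2$. So the rank condition defines $\binom k2$ reduced points of $\PP^{2k-4}$. Over each of them $M(u)x=0$ defines a line, on which $T$ has degree $0$ and $D$ has degree $-1$.

\emph{Type V$_k$.} Add the products $u_iu'_j$. The base scheme is the disjoint union of $\{z=u'=0\}$ and $\{z=u=0\}$. The first is defined by $Mu=0$, where $M$ is a general $k\times k$ matrix of sections of $\OO(b)$. The determinant of $M$ has $k$ simple zeros on $\PP^1$. We therefore obtain $k$ disjoint reduced curves, each a section over a member of $|b|$. On each of them $\xi+a$ is trivial, so $T$ has degree $0$ and $D$ has degree $-1$. The second scheme is symmetric.

\emph{Type VII$_k$.} Let $t$ be an equation of $e$, and add the sections $u_iu_j'$ and $tu_i'u_j'$. The base scheme is the disjoint union of $\{z=u'=0\}$ and $\{z=u=t=0\}$. As above, the first consists of $k$ sections over members of $|f|$, on which $\xi+h$ is trivial. On $e$, the coefficients of $u'$ form a constant $k\times(k+1)$ matrix of rank $k$. So the second scheme is a single section over $e$, on which $\xi+f$ is trivial. On all $k+1$ curves, $T$ has degree $0$ and $D$ has degree $-1$.

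\paragraph{Types II, III, IV and VI.}
Here we use the linear system spanned by $z_1,z_2,z_3$ in $|D|=|\xi|$. Since $T-2\xi$ is globally generated, $T$ has no base points outside $\ell:=\{z=0\}$. It is enough to show that the scheme $\ell$ is a smooth rational curve with $\xi\cdot\ell=-1$, and to find a section of $T$ with no zeros on $\ell$.

\emph{Type II.} Write the equations as $\mathbf Mx=0$, as for type I. The general pencil $M(u)$ of $2\times3$ matrices has constant rank two. So $\ell$ is isomorphic to the $u$-line and maps onto a conic. From $(\xi+h)\cdot\ell=1$ we get $\xi\cdot\ell=-1$. The section $s_{12}$ of $2\xi+h$ has no zeros on $\ell$.

\emph{Type III.} The curve $\ell$ is a section over the member of $|a|$ on which the coefficient of $u$ vanishes. There $u\ne0$, so $\xi\cdot\ell=(a-b)\cdot a=-1$. Take $u^2$ times a general section of $\OO(3a)$.

\emph{Type IV.} On $z=0$ the equations are $uy_i+u'x_i=0$ for $i=1,2$, where $x_1,x_2$ and $y_1,y_2$ are bases of $H^0(\OO(a))$ and $H^0(\OO(b))$. So $\ell$ is a section over the smooth curve $x_1y_2=x_2y_1$, and neither $u$ nor $u'$ vanishes on it. Thus $\xi\cdot\ell=-a\cdot(a+b)=-1$. Take $uu'$.

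\emph{Type VI.} The curve $\ell$ is a section over a general member of $|h|$, and $\xi\cdot\ell=(h-2f)\cdot h=-1$. Take $t^3u^2$, where $t$ is an equation of $e$.

\medskip
By Proposition \ref{criterion}, all these bundles satisfy $(\star)$, with $N$ as in Table \ref{table}.

\subsection{Type VIII}

Put $A=-K_S$. For a bundle as in \eqref{hecke} we take
\[
T=\xi+A-h,\qquad D=2T-A,
\]
so that $-K_Z=T+D$. We will find one exceptional line over each $(-1)$-curve of $S$.

\paragraph{The cases $k\le3$.}
Set $e_i=0$ for $k<i\le3$, and let $\EE=\OO(e_1)\oplus\OO(e_2)\oplus\OO(e_3)$. The fiber coordinate $u_i$ has class $\xi-e_i$. For $\{i,j,l\}=\{1,2,3\}$ we have
\begin{align*}
T-(\xi-e_i)&=2h-e_j-e_l,\\
D-(\xi-e_i)-(\xi-e_j)&=h-e_l,\\
D-2(\xi-e_i)&=e_i+(h-e_j-e_l).
\end{align*}
The first two right-hand sides are globally generated. So $T$ is globally generated, and the base ideal of $|D|$ contains all $u_iu_j$ with $i\ne j$. The base scheme thus lies in the three disjoint sections $\{u_j=u_l=0\}\simeq S$.

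On such a section it equals the base scheme of $|e_i+(h-e_j-e_l)|$. This is the disjoint union of $e_i$, if $e_i\ne0$, and of the $(-1)$-curve $h-e_j-e_l$, if both $e_j$ and $e_l$ are nonzero. As $\xi$ restricts to $e_i$ on the section, $T$ has degree $0$ and $D$ has degree $-1$ on these curves. Proposition \ref{criterion} applies, with $N=1,3,6$.

\paragraph{The cases $k=4,5$.}
We use all the birational morphisms $S\to\PP^2$ at once, and call the corresponding classes $h$ \emph{line classes}. For the standard facts about the Weyl group of $S$ used below, see \cite[Chapter 8]{Dol12}.

\begin{lemma}\label{allmarkings}
There is a rank three bundle $\VV$ on $S$ such that, for every line class $h$, the bundle $\VV(h-A)$ has a presentation \eqref{hecke} with respect to $h$ in which any three of the vectors $v_i$ are independent.
\end{lemma}

\begin{proof}
Let $U_h$ be the set of bundles $\VV$ with this property for a given $h$; it is non-empty. Its members have $c_1=2A$ and $c_2-c_1^2/3=k/3$, independently of $h$. The set $U_h$ is open in families. Indeed, the splitting type on the $e_i$ is rigid, the triviality of the kernel in \eqref{hecke} is an open condition, and so is the condition on the $v_i$. Moreover, the members of $U_h$ are prioritary for each conic class $h-e_i$.

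If $h'=2h-e_1-e_2-e_3$, then $h-e_1=h'-e_1'$, where $e_1'=h-e_2-e_3$ is contracted by $h'$. So $U_h$ and $U_{h'}$ are non-empty open subsets of the same irreducible stack, and they have the same generic point. Any two of the finitely many line classes are joined by a chain of such quadratic transformations. Hence $\bigcap_hU_h\ne\emptyset$.
\end{proof}

Let $Z=\PP(\VV)$; its tautological class is $T$. On every $(-1)$-curve $e$, the bundle $\VV$ has type $(0,1,1)$. Let $\ell_e$ be the minimal section, so that $T\cdot\ell_e=0$ and $D\cdot\ell_e=-1$.

\begin{lemma}\label{systems}
For each conic class $F$, the system $|T-A+F|$ has a unique member $G_F$. For each line class $h$, with exceptional curves $e_1,\dots,e_k$, the following hold.
\begin{itemize}
\item[(i)] The base scheme of $|T-A+h|$ is $\ell_{e_1}\sqcup\dots\sqcup\ell_{e_k}$.
\item[(ii)] For each $j$, we have $\bigcap_{i\ne j}G_{h-e_i}=\ell_{e_j}$ as schemes.
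\item[(iii)] If $e$ is a $(-1)$-curve with $F\cdot e=1$, then $G_F\cap\ell_e=\emptyset$.
\end{itemize}
Moreover, the curves $\ell_e$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $\EE=\VV(h-A)$. By \eqref{hecke} we have $H^0(\EE)=\mathbb{C}^3$, and the base scheme in (i) is the projectivization of $\bigoplus\OO_{e_i}(-1)$. The sections vanishing along $e_i$ are the multiples of $v_i$, so $G_{h-e_i}=\{u_i=0\}$ is unique. Every conic class has the form $h-e_i$ for some $h$.

At a point on no $e_i$, any three of the $u_i$ generate $\EE$. At a point of $e_i$, the section $u_i$ and any two others generate $\EE$. Near $e_j$, the $u_i$ with $i\ne j$ generate exactly the subsheaf $\OO_S^3$. Since $k\ge4$, this proves (ii), and it shows that $u_j$ has no zeros on $\ell_{e_j}$. This gives (iii), because $F+e$ is a line class contracting $e$.

Finally, suppose that two $(-1)$-curves meet. For a suitable $h$ they are $e_1$ and $e'=h-e_1-e_2$. Then $G_{h-e_1}\cdot\ell_{e'}=-1$. So $G_{h-e_1}$ contains $\ell_{e'}$, while it misses $\ell_{e_1}$.
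\end{proof}

\begin{proposition}
For $k=4,5$, the divisor $T$ is globally generated and the base scheme of $|D|$ is $\bigsqcup_e\ell_e$.
\end{proposition}

\begin{proof}
Since $D\cdot\ell_e<0$, the base scheme contains every $\ell_e$. Fix a point $P\in Z$. We show that $T$ is generated at $P$, and that near $P$ the base scheme of $|D|$ is contained in $\bigsqcup\ell_e$. We use the decompositions
\[
T=(T-A+h)+(A-h),\qquad D=(T-A+F)+\bigl(T-A+(A-F)\bigr).
\]

\emph{The case $k=4$.} The involution $C\mapsto A-C$ exchanges the five line classes with the five conic classes. If $P\in\ell_e$, choose $h$ with $h\cdot e\ne0$; otherwise choose any $h$. The class $A-h$ is globally generated, so $T$ is generated at $P$ by Lemma \ref{systems}(i).

By (ii) and (iii), there is a conic class $F$ with $P\notin G_F$. Near $P$, the base scheme of $|D|$ is then contained in that of $|T-A+(A-F)|$. The latter is a union of curves $\ell_e$, by (i).

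\emph{The case $k=5$.} The involution $C\mapsto A-C$ exchanges the sixteen line classes with the sixteen $(-1)$-curves. Choose a $(-1)$-curve $q=A-h$ not containing $\pi(P)$; if $P\in\ell_e$, choose it disjoint from $e$, so that $h\cdot e=1$. Then $T$ is generated at $P$, by (i).

The ten conic classes form five pairs $\{F,A-F\}$, and each pair gives a member $G_F+G_{A-F}$ of $|D|$. The Weyl group acts on them by all permutations of the pairs and by even numbers of exchanges within pairs. Consequently, any four conic classes from four different pairs can be written as $h-e_1,\dots,h-e_4$ for some line class $h$. If $P$ is a base point of $|D|$, it lies on four such divisors $G_{h-e_i}$, and so $P\in\ell_{e_5}$ by (ii).

For $i\le4$ we have $(A-h+e_i)\cdot e_5=1$. By (iii), the complementary divisors $G_{A-h+e_i}$ do not contain $P$. Near $P$, the four members $G_{h-e_i}+G_{A-h+e_i}$ of $|D|$ therefore cut out $\ell_{e_5}$ as a scheme, again by (ii).
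\end{proof}

Thus Proposition \ref{criterion} applies, with $N=10$ for $k=4$ and $N=16$ for $k=5$.

\subsection{The invariants of $X$}

\begin{proof}[Proof of Theorem \ref{main} (b)]
We have constructed a bundle satisfying $(\star)$ for each triple, and it is prioritary by part (a). By Lemma \ref{open}, the bundles satisfying $(\star)$ form an open substack of an irreducible stack, and $N$ is constant on it.

Put $\Delta=c_2-c_1^2/3$. The projective bundle relation and Riemann--Roch for $\mathrm{Sym}^3\EE\otimes\OO(-K_S-c_1)$ give
\[
K_Z^4=54K_S^2-81\Delta,\qquad \chi(Z,-K_Z)=10(K_S^2+1)-15\Delta .
\]
By \cite[Corollary 3.10]{Cas17}, we have $K_X^4=K_Z^4+N$ and $\chi(X,-K_X)=\chi(Z,-K_Z)$. The latter equals $h^0(-K_X)$ by Kodaira vanishing. The blow-up formula for $\sigma$ and $\sigma^+$ gives $b_4(X)=b_4(Z)+N=\rho_S+2+N$. These are the values in Table \ref{table}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
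The first statement can be read off from Table \ref{table}. For type I$_3$, the divisors $T^+$ and $D^+$ are globally generated on $X$, and $T^+$ contracts exactly the three planes $\Pi_i$.

Let $\Sigma^+$ be the transform of the surface $\Sigma=\{z_1=z_2=0\}\subset Z$. The sections that we used to generate $D^+$ are $s_{12}$ and multiples of $z_1,z_2$. Only the first is nonzero on $\Sigma^+$, so $D^+$ contracts $\Sigma^+$ to a point. Conversely, a curve $C$ with $D^+\cdot C=0$ lies in no $\Pi_i$ and has $\xi^+\cdot C=-T^+\cdot C<0$. Hence it lies in $\Sigma^+$. So the two elementary contractions of $X$ are those defined by $T^+$ and $D^+$, and both are small.
\end{proof}

\end{document}
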